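# A short proof of regularity for subcritical active scalars with Lévy diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chamorro and Menozzi proved eventual Hölder continuity for weak solutions of active scalar equations with a singular-integral drift and a Lévy diffusion of order $\alpha=1+\varepsilon$. We give a short, self-contained proof of a stronger statement. For every $1<\alpha<2$, every weak solution in the energy class is smooth in space at all positive times, and it is unique if the datum lies in $L^{n/(\alpha-1)}$. Boundedness follows from one ordinary differential inequality, and smoothness and uniqueness follow from one $L^2$ estimate.

## 1. Introduction

Let $n\ge2$, $0<T<\infty$ and $\alpha=1+\varepsilon\in(1,2)$. We consider real solutions on $[0,T]\times\mathbb R^n$ of

$$
\partial_t\theta+\mathcal L\theta=\nabla\cdot(u\theta),\qquad u=A\theta,\qquad \nabla\cdot u=0,\qquad \theta(0)=\theta_0. \tag{1}
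$$

We make two assumptions.

**(H1)** $\mathcal L$ is the Fourier multiplier with symbol $a(\xi)=\int(1-\cos(\xi\cdot y))\,\pi(y)\,dy$, where $\pi$ is even and, for some constants $0<c_1\le c_2$,

$$
c_1|y|^{-n-\alpha}\mathbf 1_{\{|y|\le1\}}\le\pi(y)\le c_2|y|^{-n-\alpha}.
$$

**(H2)** $A$ is a vector of linear operators that commute with translations and are bounded on $L^q(\mathbb R^n)$ for $2\le q<\infty$. In particular, $A$ is a Fourier multiplier.

A *weak solution* is a function $\theta\in L^\infty(0,T;L^2)$ that satisfies (1), with datum $\theta_0\in L^2$, in the sense of distributions. It is an *energy solution* if also $\theta\in L^2(0,T;H^{\alpha/2})$. No energy inequality or maximum principle is assumed.

### Previous results

The following is the main theorem of Chamorro and Menozzi [5, Theorem 2]. Their hypotheses (A)–(C) consist of (H1), conditions implying (H2), and further conditions on $A$ that we do not need.

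**Theorem A** ([5]). *Let $\varepsilon>0$ be small, let $2\le\bar p<\infty$, and let $\theta_0\in L^p$ for $1\le p\le\bar p$. Let $\theta$ be any weak solution in*

$$
\bigcap_{2\le p\le\bar p}L^\infty(0,T;L^p)\cap L^p(0,T;\dot B^{\alpha/p}_{p,p}).
$$

*Then there are $T_0\in(0,T)$ and $\gamma\in(0,1)$ such that $\theta(t)\in C^\gamma(\mathbb R^n)$ for $T_0<t\le T$. The solution is unique if $\bar p\ge n/\varepsilon$.*

To my knowledge, [5] contains the only earlier proof in this generality. It uses pointwise heat kernel bounds, maximal regularity and fractional Leibniz rules to obtain Besov estimates. It then follows Hardy-space molecules under the dual equation, in the manner of Kiselev and Nazarov [13].

More is known for the surface quasi-geostrophic equation (SQG), where $n=2$, $\mathcal L=(-\Delta)^{\alpha/2}$ and $A=(-R_2,R_1)$.

- For $\alpha>1$, global regular solutions were obtained by Constantin and Wu [7] for smooth data and by Wu [15] for suitable $L^p$ data. Carrillo and Ferreira [4] and Dong and Li [11] treated data in $L^{2/\varepsilon}$. See [14] for recent work on uniqueness.
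- For $\alpha=1$, Caffarelli and Vasseur [3] proved boundedness and Hölder continuity from $L^2$ data by De Giorgi's method.

These works suggest a second route to Theorem A: De Giorgi iteration, followed by Duhamel's formula and $L^q$ estimates for derivatives of the kernel of $e^{-t\mathcal L}$. The proof below needs neither that iteration nor those kernel estimates.

### What is new

**Theorem B.** *Assume (H1) and (H2), with any $\alpha\in(1,2)$. Let $\theta$ be an energy solution with datum $\theta_0\in L^2$.*

1. *For all $m\ge0$ and $\tau\in(0,T)$, we have $\sup_{\tau\le t\le T}\|\theta(t)\|_{H^m}<\infty$.*
2. *If also $\theta_0\in L^{n/\varepsilon}$, then $\theta$ is the only energy solution with this datum.*

Theorem B implies Theorem A. Indeed, $\dot B^{\alpha/2}_{2,2}=\dot H^{\alpha/2}$, so the solutions in Theorem A are energy solutions. By Sobolev embedding, every $T_0\in(0,T)$ and every $\gamma\in(0,1)$ then works. Thus the waiting time and the smallness of $\varepsilon$ are unnecessary, and only the case $p=2$ of the hypotheses is needed for regularity.

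The proof has two independent parts. Beyond basic real and Fourier analysis, it uses only the Sobolev embedding theorem.

- **Section 3** treats solutions that lie in $L^q$ for some $q>n/\varepsilon$. This section alone proves Theorem A when $\bar p>n/\varepsilon$. It is the classical semilinear method, carried out in $L^2$ so that only a lower bound on the symbol $a$ is needed. The uniqueness argument follows ideas of Kato [12] and Brezis [2].
- **Section 4** shows that every energy solution is bounded at positive times. We measure the mass of $\theta$ above a level that rises linearly in time, and show that this mass vanishes in finite time.

Two ingredients of Section 4 are known. The commutator is that of DiPerna–Lions [10] and Constantin–E–Titi [6]. It is applied to active scalars in [1], and in the same form as here to critical SQG in [16]. Bounding the dissipation by the volume of a ball outside a superlevel set is familiar from [8] and [9, Lemma 6.1]. I have not seen the rising-level argument, which replaces De Giorgi's iteration, elsewhere.

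*Remark.* Theorem A is stated without a largeness condition on $\bar p$ for regularity. However, condition $(\mathscr C_B)$ in its proof in [5] requires

$$
\varepsilon\ge(1-\nu_0)\frac n{\bar p}+\nu_0\,\frac{n-\alpha-\varepsilon_0}{2}
\qquad\text{with } 0<\nu_0\le1,\quad 0<\varepsilon_0<\varepsilon .
$$

For $\varepsilon\le1/4$ this forces $\bar p>n/\varepsilon$, which the uniqueness proof in [5] also assumes. Section 4 is needed only to reach the rest of the stated range.

## 2. Preliminaries

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^n)$. Constants $C,c>0$ may depend on $n,\alpha,c_1,c_2,A,T$ and the exponents in use.

Scaling gives $0\le a(\xi)\le C|\xi|^\alpha$. Integrating only over $|y|\le1/|\xi|$ gives

$$
a(\xi)\ge c|\xi|^\alpha\qquad\text{for }|\xi|\ge1. \tag{2}
$$

For $f\in H^2$ we have

$$
\mathcal Lf(x)=\lim_{h\downarrow0}\int_{|x-y|>h}\big(f(x)-f(y)\big)\pi(x-y)\,dy\quad\text{in }L^2, \tag{3}
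$$

because the symbols of the truncated operators increase to $a$.

Put $N(f)=\nabla\cdot(fAf)$. If $\theta$ is a weak solution, then $u\theta\in L^\infty(0,T;L^1)$, so $\partial_t\theta\in L^\infty(0,T;H^{-n-1})$. After a change on a null set of times, $\theta$ is therefore Lipschitz with values in $H^{-n-1}$, is bounded and weakly continuous in $L^2$, and satisfies $\theta(0)=\theta_0$. We always use this representative. By weak continuity, an $L^q$ bound that holds for almost every time in an interval holds throughout that interval.

Differentiating $s\mapsto\langle\theta(s),e^{-(t-s)\mathcal L}\varphi\rangle$ for $\varphi\in\bigcap_mH^m$ gives Duhamel's formula

$$
\theta(t)=e^{-(t-t_0)\mathcal L}\theta(t_0)+\int_{t_0}^te^{-(t-s)\mathcal L}N(\theta(s))\,ds,\qquad 0\le t_0\le t\le T. \tag{4}
$$

## 3. Solutions in $L^q$ are smooth and unique

Fix $q\in(n/\varepsilon,\infty)$, so that $q>2$, and set

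$$
\beta=\frac{\varepsilon-n/q}{\alpha}\in(0,1).
$$

**Lemma 1.** *For $f,g\in L^2\cap L^q$, $\sigma\ge0$ and $0<t\le T$,*

$$
\big\|e^{-t\mathcal L}\big(N(f)-N(g)\big)\big\|_{H^\sigma}\le C\,t^{\beta-1-\sigma/\alpha}\big(\|f\|_q+\|g\|_q\big)\|f-g\|_2 .
$$

*Proof.* Write $fAf-gAg=fA(f-g)+(f-g)Ag$, and let $1/\ell=1/2+1/q$. Hölder's inequality, (H2) and the dual Sobolev embedding $L^\ell\subset H^{-n/q}$ give

$$
\|N(f)-N(g)\|_{H^{-1-n/q}}\le C\big(\|f\|_q+\|g\|_q\big)\|f-g\|_2 .
$$

By (2), $(1+|\xi|)^\mu e^{-ta(\xi)}\le Ct^{-\mu/\alpha}$ for each $\mu\ge0$. Apply this with $\mu=1+n/q+\sigma=\alpha(1-\beta)+\sigma$. ∎

**Proposition 2.** *Let $\theta$ be a weak solution that is bounded in $L^q$ on $[\tau,T]$ for every $\tau>0$. Then it is bounded in $H^m$ on $[\tau,T]$ for every $\tau>0$ and every $m$.*

*Proof.* Let $\Pi_R$ be the Fourier projection onto $\{|\xi|>R\}$, and put $\sigma=\alpha\beta/2$. We show by induction on $j\ge0$ that for every $\tau\in(0,T)$,

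$$
\sup_{\tau\le t\le T}\|\Pi_R\theta(t)\|_2\le CR^{-j\sigma}\qquad\text{for all }R>0. \tag{5}
$$

In this proof $C$ may also depend on $j$, $\tau$ and $\theta$. Summing (5) over dyadic shells, with $j\sigma>m$, proves the proposition.

The $L^2$ bound gives the case $j=0$, and also the range $R\le1$ for every $j$. Assume (5) for $j$, and let $R\ge1$. Fix a radial $\chi\in C_c^\infty(\{|\xi|<1/2\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|\xi|\le1/4\}$. Define $g(s)$ by $\hat g(s,\xi)=\chi(\xi/R)\hat\theta(s,\xi)$. Then

$$
\|g\|_q\le C\|\theta\|_q,\qquad \|\theta-g\|_2\le\|\Pi_{R/4}\theta\|_2,\qquad \Pi_RN(g)=0.
$$

The last identity holds because $g$ and $Ag$ have frequencies in $\{|\xi|\le R/2\}$.

Apply $\Pi_R$ to (4) with $t_0=\tau/2$, and replace $N(\theta)$ by $N(\theta)-N(g)$. Use (2), the bound $\|\Pi_Rf\|_2\le R^{-\sigma}\|f\|_{H^\sigma}$ and Lemma 1. For $t\ge\tau$ this gives

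$$
\|\Pi_R\theta(t)\|_2\le Ce^{-c\tau R^\alpha/2}+CR^{-\sigma}\int_{\tau/2}^t(t-s)^{\beta/2-1}\|\Pi_{R/4}\theta(s)\|_2\,ds .
$$

By the induction hypothesis on $[\tau/2,T]$, the right side is at most $CR^{-(j+1)\sigma}$. ∎

**Proposition 3.** *For a given datum, there is at most one weak solution such that $t^\beta\|\theta(t)\|_q$ is bounded on $(0,T]$ and tends to $0$ as $t\downarrow0$.*

*Proof.* Let $\theta_1,\theta_2$ be two such solutions. The function $d(t)=\|\theta_1(t)-\theta_2(t)\|_2$ is bounded. By weak continuity there is a largest $t_0\in[0,T]$ such that $d=0$ on $[0,t_0]$. Suppose $t_0<T$. Whether $t_0=0$ or $t_0>0$, the hypothesis gives

$$
K(h):=\sup_{t_0<s\le t_0+h}(s-t_0)^\beta\big(\|\theta_1(s)\|_q+\|\theta_2(s)\|_q\big)\longrightarrow0\quad\text{as }h\downarrow0.
$$

By (4) and Lemma 1 with $\sigma=0$, for $t_0<t\le t_0+h$,

$$
d(t)\le CK(h)\Big(\sup_{[t_0,t_0+h]}d\Big)\int_{t_0}^t(t-s)^{\beta-1}(s-t_0)^{-\beta}\,ds .
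$$

The integral equals $\Gamma(\beta)\Gamma(1-\beta)$. For small $h$ this forces $d=0$ on $[t_0,t_0+h]$, a contradiction. ∎

If $\bar p>n/\varepsilon$, Propositions 2 and 3 with $q=\bar p$ already prove Theorem A.

## 4. Energy solutions are bounded

**Proposition 4.** *Let $\theta$ be an energy solution, let $k>0$, and put $M=\int(|\theta_0|-k)_+\,dx$, which is finite because $\theta_0\in L^2$. For $0<t\le T$,*

$$
\int(|\theta(t)|-k)_+\,dx\le M \tag{6}
$$

*and*

$$
\|\theta(t)\|_\infty\le k+Ct^{-n/\alpha}M. \tag{7}
$$

*Proof.* **Step 1: mollification.** Let $\eta_\delta\ge0$ be a standard mollifier supported in $\{|y|\le\delta\}$, and put $v=\eta_\delta*\theta$. Then $v$ is Lipschitz in time with values in every $H^m$, and

$$
\partial_tv+\mathcal Lv=u\cdot\nabla v+r,
$$

where

$$
r(x)=\int\nabla\eta_\delta(y)\cdot\big(u(x-y)-u(x)\big)\big(\theta(x-y)-\theta(x)\big)\,dy .
$$

To check this, expand the product and use $\nabla\cdot u=0$ and $\int\nabla\eta_\delta=0$. By (H2) and Plancherel's theorem,

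$$
\|u(\cdot-y)-u\|_2\le C\|\theta(\cdot-y)-\theta\|_2\le C|y|^{\alpha/2}\|\theta\|_{H^{\alpha/2}} .
$$

Since $\|\nabla\eta_\delta\|_1\le C/\delta$, the Cauchy–Schwarz inequality gives

$$
\int_0^T\|r\|_1\,ds\le C\delta^{\alpha-1}\int_0^T\|\theta\|_{H^{\alpha/2}}^2\,ds\longrightarrow0\quad\text{as }\delta\downarrow0. \tag{8}
$$

**Step 2: the mass above a rising level.** Fix $\lambda\ge0$. At time $s$ put

$$
w=(v-k-\lambda s)_+,\qquad E=\{x:w>0\},
$$

$$
F(s)=\int w\,dx,\qquad G(s)=F(s)-\int_0^s\|r(s')\|_1\,ds'.
$$

The measure $|E|\le k^{-2}\|v\|_2^2$ is bounded in time. By the chain rule and Fubini's theorem, $F$ is Lipschitz, and for almost every $s$,

$$
F'=\int_E(\partial_sv-\lambda)\,dx\le-\lambda|E|-\int_E\mathcal Lv\,dx+\|r\|_1 .
$$

The drift has disappeared because $\int_Eu\cdot\nabla v=\int u\cdot\nabla w=0$; here $w\in H^1$, and $u\in L^2$ is divergence free.

Now integrate (3) over $E$. For each truncation $h$, the contribution of $E\times E$ vanishes by antisymmetry. For $x\in E$ and $y\notin E$ we have $v(x)-v(y)\ge w(x)$. Let $\omega$ be the volume of the unit ball. For every $\rho\in(0,1]$ we obtain

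$$
\int_E\mathcal Lv\,dx\ \ge\ \int_Ew(x)\int_{B(x,\rho)\setminus E}\pi(x-y)\,dy\,dx\ \ge\ \frac{c_1F}{\rho^{n+\alpha}}\big(\omega\rho^n-|E|\big)_+ .
$$

Hence, for almost every $s$ and all $\rho\in(0,1]$,

$$
-G'\ \ge\ \lambda|E|+\frac{c_1F}{\rho^{n+\alpha}}\big(\omega\rho^n-|E|\big)_+ . \tag{9}
$$

So the rising level removes mass when $E$ is large, and the diffusion removes mass when $E$ is small.

In particular, $G$ is nonincreasing. By Jensen's inequality, $G(0)\le\int(\theta_0-k)_+\le M$. Take $\lambda=0$ and let $\delta\downarrow0$. Then (8) and Fatou's lemma give $\int(\theta(t)-k)_+\le\int(\theta_0-k)_+$. The same argument applies to $-\theta$, with $v,r$ replaced by $-v,-r$. Adding the two inequalities proves (6). It also proves (7) when $M=0$.

**Step 3: the mass vanishes.** Assume $M>0$, fix $t\in(0,T]$, and choose

$$
\kappa=\frac{\alpha c_1\omega}{n+\alpha},\qquad \rho_0=\min\{1,(\kappa t)^{1/\alpha}\},\qquad \lambda=\frac{c_1M}{\rho_0^{\,n+\alpha}} .
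$$

We claim that $G(t)\le0$. Otherwise $0<G(t)\le G(s)\le M$ for $s\in[0,t]$, and the relation

$$
\lambda\,\rho(s)^{n+\alpha}=c_1G(s)
$$

defines an absolutely continuous function $\rho:[0,t]\to(0,\rho_0]$. Use this radius in (9). Since $F\ge G$,

$$
-G'\ \ge\ \lambda|E|+\lambda\big(\omega\rho^n-|E|\big)_+\ \ge\ \lambda\omega\rho^n .
$$

In terms of $\rho$, this says $(\rho^\alpha)'\le-\kappa$. Therefore $\rho(t)^\alpha\le\rho_0^\alpha-\kappa t\le0$, a contradiction.

The claim gives

$$
\int\big(v(t)-k-\lambda t\big)_+\,dx\le\int_0^T\|r\|_1\,ds.
$$

Since $\lambda$ does not depend on $\delta$, (8) and Fatou's lemma yield $\theta(t)\le k+\lambda t$ almost everywhere. The same holds for $-\theta$. Finally, $\rho_0\ge ct^{1/\alpha}$ for $t\le T$, so $\lambda t\le Ct^{-n/\alpha}M$. This proves (7). ∎

## 5. Proof of Theorem B

**Regularity.** By (7) with $k=1$, the solution is bounded in $L^2\cap L^\infty$ on every interval $[\tau,T]$ with $\tau>0$. Proposition 2, with $q=2n/\varepsilon$, gives part 1.

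**Uniqueness.** Let $p=n/\varepsilon>2$, and let $\theta$ be any energy solution with datum $\theta_0\in L^2\cap L^p$. Multiply (6) by $p(p-1)k^{p-2}$ and integrate over $k>0$. This gives $\|\theta(t)\|_p\le\|\theta_0\|_p$.

Next, $M\le k^{1-p}\int_{\{|\theta_0|>k\}}|\theta_0|^p$. For $b>0$, take $k=b\,t^{-n/(\alpha p)}$ in (7):

$$
t^{n/(\alpha p)}\|\theta(t)\|_\infty\le b+Cb^{1-p}\int_{\{|\theta_0|>b\,t^{-n/(\alpha p)}\}}|\theta_0|^p\,dx .
$$

So the left side is bounded on $(0,T]$. Letting first $t\downarrow0$ and then $b\downarrow0$ shows that it tends to $0$ with $t$.

Take $q=2p$, for which $\beta=n/(2\alpha p)$. Then

$$
t^\beta\|\theta(t)\|_q\le\|\theta_0\|_p^{1/2}\Big(t^{n/(\alpha p)}\|\theta(t)\|_\infty\Big)^{1/2}.
$$

Thus every energy solution with datum $\theta_0$ satisfies the hypothesis of Proposition 3, and part 2 follows. This proves Theorem B, and with it Theorem A. ∎
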